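# Tight query lower bounds and finer hierarchies for polynomial Turing kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witteveen, Bottesch and Torenvliet separated several kinds of polynomial kernels. They also showed that NP-hard compositional problems have no *psize* kernels, which make poly(k) non-adaptive queries, unless NP ⊆ coNP/poly. We extend this lower bound to adaptive, randomized kernels with an arbitrary oracle, with the optimal exponent in the number of queries. For example, Treewidth has no such kernel with $N^{1-\varepsilon}\mathrm{poly}(k)$ queries on inputs of length $N$, under the same assumption. The main step is an optimal lower bound for interactive AND-compression with two-sided error, which answers a question of Drucker. We also refine the hierarchy unconditionally: one more query, or one more round of queries, strictly increases the power of Turing kernels.

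## 1. Introduction

A parameterized problem is a pair $(X,\kappa)$, where $X\subseteq\{0,1\}^*$ and $\kappa(x)\le |x|$ is computable in polynomial time. We write $N=|x|$ and $k=\kappa(x)$. Logarithms are binary.

A *Turing compression* is a polynomial-time algorithm that decides $X$ using queries of length $\mathrm{poly}(k)$ to some fixed, arbitrary oracle. It is a *Turing kernel* if the oracle is $X$. Thus all our kernels are polynomial. Unless stated otherwise, queries may be adaptive, and randomized algorithms are correct with probability at least $2/3$.

A language $L$ *AND-composes into $(X,\kappa)$ with exponent $d>0$* if the following hold:

- $\{0,1\}^n$ is partitioned into $\mathrm{poly}(n)$ classes, each recognized by a circuit of size $\mathrm{poly}(n)$.
- A polynomial-time algorithm maps any $x_1,\dots,x_t$ from one class to a string $y$ such that $y\in X$ iff all $x_i\in L$.
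- $\kappa(y)\le \mathrm{poly}(n+\log t)$ and $|y|\le t^d\,\mathrm{poly}(n+\log t)$.

OR-composition is defined analogously. The compositions of [BDFH, WBT] and the cross-compositions of [BJK] all have some finite exponent. Disjoint union has exponent 1. It is an AND-composition for Treewidth, and an OR-composition for $k$-Path and $k$-Leaf-Subtree.

In an *oracle communication protocol* [DvM], a computationally bounded Alice holds the input and interacts with an unbounded, cooperative Bob. The *cost* is the number of bits Alice sends. A Turing compression with $q\ge1$ queries is a protocol of cost $q\cdot\mathrm{poly}(k)$.

### Previous results

Witteveen, Bottesch and Torenvliet [WBT] proved that the following chain of classes is strict:

$$\text{many-one}\subsetneq\text{constant-query}\subsetneq\text{psize}\subsetneq\text{truth-table}\subsetneq\text{Turing}\subsetneq\mathrm{FPT}.$$

A psize kernel makes $\mathrm{poly}(k)$ non-adaptive queries and evaluates the answers by a circuit of size $\mathrm{poly}(k)$. Their Theorem 6 and Corollary 7 exclude psize kernels for NP-hard compositional problems unless NP ⊆ coNP/poly. To my knowledge, the strongest related bounds are the following.

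* **OR, with interaction.** Extending [FS], Dell and van Melkebeek [DvM] showed that the OR of $t=\mathrm{poly}(n)$ SAT instances has no protocol of cost $O(t\log t)$ unless NP ⊆ coNP/poly. Their argument allows no false negatives. Fluschnik, Heeger and Hermelin [FHH] excluded deterministic Turing kernels with $O(N^{1-\varepsilon})$ queries for problems with linear OR-compositions.
* **AND, or two-sided error, without interaction.** Drucker [Dr] (see also Dell [De]) treated both, for protocols consisting of a single message. For a gap $\gamma$ between the acceptance probabilities he excludes cost up to order $\gamma^2t$. He reaches cost $t\log n$ only for inverse-polynomial error. An adaptive kernel can be made into one message by sending its decision tree, but this covers only about $\log N$ queries.
* **Special truth tables.** Burjons and Rossmanith [BR] gave lower bounds against conjunctive kernels for OR-compositional problems and disjunctive kernels for AND-compositional problems.

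Drucker [Dr] asked whether his bounds extend to oracle communication protocols. Aggarwal and Kumar [AK] also note that no such bound is known for two-sided error, and restrict one of their theorems to non-adaptive reductions for this reason.

### New results

The *size* of a protocol, defined in Section 2, measures Alice's circuit complexity. The number of rounds is unrestricted.

**Theorem 1.** Let $Y_1,Y_0\subseteq\{0,1\}^n$ be disjoint, $0<a\le1$, and $1/t\le\gamma\le1$. Suppose that a randomized protocol of size $s$ and cost $c$ accepts $(x_1,\dots,x_t)$

* with probability at least $a$ if all entries lie in $Y_1$, and
* with probability at most $(1-\gamma)a$ if one entry lies in $Y_0$ and the others lie in $Y_1$.

Then there is a nondeterministic circuit that accepts $Y_1$ and rejects $Y_0$, and another that accepts $Y_0$ and rejects $Y_1$, both of size

$$\big(s\cdot 2^{c/(\gamma t)}/a\big)^{O(1)}.$$

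In particular, suppose the AND or the OR of $t=\mathrm{poly}(n)\ge2$ instances of $L$ has a polynomial-time bounded-error protocol of cost $O(t\log n)$. Then $L\in\mathrm{NP/poly}\cap\mathrm{coNP/poly}$.

The threshold $\gamma t\log n$ improves on Drucker's even for a single message, and it is optimal for general languages. Indeed, by counting, some function of the first $h\le n$ input bits needs nondeterministic circuits of size $2^{\Omega(h)}$. Sending these bits for $\lceil\gamma t\rceil$ random entries is a protocol as in Theorem 1, with $a=1$ and cost $O(\gamma th)$. Now take any $h=\omega(\log n)$.

**Theorem 2.** Let $L\notin\mathrm{NP/poly}\cap\mathrm{coNP/poly}$ AND-compose or OR-compose into $(X,\kappa)$ with exponent $d$. Let $\beta,\eta\ge0$ satisfy $\beta+\eta<1/d$. Then no randomized Turing compression for $(X,\kappa)$ with $N^\beta\mathrm{poly}(k)$ queries achieves either of the following guarantees.

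1. It is correct with probability $1/2+\Omega(N^{-\eta})$.
2. In the AND case, it never accepts a no-instance and accepts yes-instances with probability $N^{-O(1)}$. In the OR case, it never rejects a yes-instance and rejects no-instances with probability $N^{-O(1)}$.

Every NP-hard $L$ qualifies unless NP ⊆ coNP/poly. The psize lower bound of [WBT] is contained in the deterministic, non-adaptive case with $\beta=0$.

For AND-compositions such as Treewidth, part 1 is new even for deterministic kernels with $\mathrm{poly}(k)$ queries. For OR-compositions the new feature is two-sided error. The OR case of part 2 also follows from [DvM]. The AND case extends the disjunctive setting of [BR], since each of polynomially many disjuncts may now be an adaptive compression.

The exponent $1/d$ is optimal. For example, $k$-Leaf-Subtree has a Turing kernel with $N$ queries [C+, §9.4]. The next theorem gives examples for every rational $d\ge1$.

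**Theorem 3.** For every rational $\alpha\in(0,1]$, some decidable problem has a deterministic non-adaptive Turing kernel with at most $N^\alpha$ queries, but has no randomized Turing compression with $N^\beta\mathrm{poly}(k)$ queries for any $\beta<\alpha$. If NP ⊄ coNP/poly, the problem can be taken to be NP-complete.

This places a dense hierarchy between psize and truth-table kernels, and the separations hold against every oracle. In contrast, the witnesses for Theorems 1, 2 and 4 of [WBT] all have one-query Turing compressions.

For kernels we also obtain exact separations. A *round* is a batch of queries asked simultaneously.

**Theorem 4.** Let $g(k)\in\{1,\dots,2^k\}$ be computable in time $\mathrm{poly}(k)$.

1. Some decidable problem has a deterministic non-adaptive Turing kernel with $g(k)+1$ queries, but no randomized Turing kernel with $g(k)$ queries.
2. Some decidable problem has a deterministic Turing kernel with $g(k)+1$ rounds and $k^2g(k)+1$ queries, but no randomized Turing kernel with $g(k)$ rounds, however many queries it makes.

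The lower bounds hold even if the restriction is imposed only for large $k$.

Part 1 with $g(k)=2^k$ and $g(k)=k$ gives Theorems 2 and 3 of [WBT]. Part 2 with $g=1$ gives their Theorem 4, using only two rounds.

### Idea of the proof

Following Drucker, we plant an instance $x$ among random yes-instances. If $x$ is a yes-instance, the transcript distribution overlaps a reference distribution that does not depend on $x$. If $x$ is a no-instance, more mass goes to rejecting transcripts. Drucker then applies a proof system for the statistical distance between efficiently samplable distributions. With interaction this step is unavailable, because sampling a transcript requires Bob.

However, membership of the transcript in a *lexicographic interval* can still be decided with short advice. We lay the transcripts out on a line and shrink each rejecting transcript to a point. By the rising sun lemma, mass concentrated on points is detected by unusually heavy intervals with a random left endpoint. Heaviness has nondeterministic certificates.

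Combining lower-bound certificates with statistics supplied as advice is in the spirit of [FF, BT].

## 2. Protocols and three tools

We use the following normal form. A protocol of cost $c\ge1$ and size $s\ge\max(nt,c,2)$ has $c$ steps. Bob has a random seed $\rho$, independent of the input $\vec x$.

In step $j$, Bob sends a message $m_j\in\{0,1\}^s$, which is an arbitrary function of $\rho$ and $z_1,\dots,z_{j-1}$. Alice replies with one bit $z_j=A_j(\vec x,m_1,\dots,m_j)$, where $A_j$ is a circuit with at most $s$ gates. The *transcript* is $Z_\rho(\vec x)=z_1\cdots z_c$. The protocol accepts if the transcript lies in a set $\mathrm{Acc}_\rho\subseteq\{0,1\}^c$. Bob has finitely many deterministic strategies, so we may assume that $\rho$ takes finitely many values.

Any protocol in which a randomized polynomial-time Alice sends at most $c$ bits, in nonempty messages, has a normal form of polynomial size and cost $O(c+1)$. Bob supplies Alice's coins. Alice marks the ends of her messages, sends her verdict, and pads the transcript.

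**Lemma 5.** For fixed $\rho$ and any lexicographic interval $I\subseteq\{0,1\}^c$, the predicate $Z_\rho(\vec x)\in I$ has a circuit of size $s^{O(1)}$.

*Proof.* It suffices to compare $Z_\rho(\vec x)$ with a fixed string $z$. As in [DvM], hardwire the messages that Bob would send if Alice's bits were $z$. Compute Alice's replies $z'$ to those messages. By induction, $z'$ agrees with $Z_\rho(\vec x)$ up to and including the first position at which $z'$ differs from $z$. If there is no such position, they agree everywhere. Hence $z'$ and $Z_\rho(\vec x)$ compare with $z$ in the same way. ∎

A *test* $T$ is a finite list of pairs $(C,\lambda)$, where $C(x,r)$ is a circuit and $\lambda>0$ is real. Its size is the total size of its circuits, including their inputs. Its *score* on $x$ is

$$T(x)=\max_{(C,\lambda)\in T}\ \Pr_r[C(x,r)=1]/\lambda ,$$

where $r$ is uniform. The empty test has score 0.

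**Lemma 6.** Let $W,W'\subseteq\{0,1\}^n$ and $\varepsilon,\Delta\in(0,1]$. Suppose that a random test $T$ of size at most $S$ and a number $p$ satisfy

$$\Pr[T(x)\ge1+\varepsilon]\ge p+\Delta\quad(x\in W),\qquad \Pr[T(x)>1]\le p\quad(x\in W').$$

Then a nondeterministic circuit of size $\mathrm{poly}(n,S,1/\varepsilon,1/\Delta)$ accepts $W$ and rejects $W'$.

*Proof.* First consider one pair $(C,\lambda)$. Put $D_x=\{r\in\{0,1\}^\ell:C(x,r)=1\}$ and $B=\lambda2^\ell$. Following Goldwasser and Sipser [GS], we build a nondeterministic circuit that accepts when $|D_x|\ge(1+\varepsilon)B$ and rejects when $|D_x|\le B$.

If $\lambda\ge1$, always reject. If $B<1$, guess an element of $D_x$. Otherwise let $v=\lceil5/\varepsilon\rceil$, so that $(1+\varepsilon)^v\ge32$, and choose $u$ with $4B^v\le2^u<8B^v$.

Take a random affine map $\mathbb F_2^{v\ell}\to\mathbb F_2^u$. Its number of zeros in $D_x^v$ has mean $|D_x|^v2^{-u}$ and variance at most the mean. The mean is at least 4 in the accepting case and at most $1/4$ in the rejecting case. So a zero exists with probability at least $3/4$ and at most $1/4$, respectively. By Hoeffding's inequality and a union bound, we can fix $O(n)$ maps whose majority is correct for every relevant $x$. The circuit guesses zeros for a majority of these maps.

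Now draw $m=O(n/\Delta^2)$ independent tests. By the same argument, we can fix them so that

- each $x\in W$ scores at least $1+\varepsilon$ on more than $(p+\Delta/2)m$ tests, and
- each $x\in W'$ scores more than 1 on fewer than $(p+\Delta/2)m$ tests.

The final circuit guesses more than $(p+\Delta/2)m$ of the tests, a pair in each, and an accepting witness for the circuit of that pair. ∎

The third tool is a form of Riesz's rising sun lemma [R]. Here $|U|$ denotes Lebesgue measure.

**Lemma 7.** Let $\mu$ be a Borel measure on $\mathbb R$, supported in $[0,1]$, with total mass at most 1. For $K\ge1$ put

$$U=U(\mu,K)=\{\theta\in\mathbb R:\ \mu((\theta,\theta+h])>Kh\text{ for some }h>0\}.$$

Then $U$ is an open subset of $(-1,1)$. Moreover, there is a Borel set $U^*$ containing every atom of $\mu$ such that $|U^*|=|U|$ and $\mu(U^*)=K|U|$.

*Proof.* A witnessing interval has $h<1$ and meets $[0,1]$, so $U\subseteq(-1,1)$.

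Let $G(\theta)=\mu((-\infty,\theta])-K\theta$. This function is right-continuous and upper semicontinuous, and it tends to $-\infty$ as $\theta\to\infty$. We have $\theta\in U$ iff $G(y)>G(\theta)$ for some $y>\theta$. Thus $U$ is open.

Let $(l,r)$ be a component of $U$. Since $l\notin U$, we have $G(r)\le G(l)$. For $\theta\in(l,r)$, let $y$ maximize $G$ on $[\theta,\infty)$. Then $y\notin U$, so $y\ge r$. Since $r\notin U$, it follows that $G(\theta)\le G(y)\le G(r)$. Letting $\theta\downarrow l$ gives $G(l)\le G(r)$. Therefore $G(l)=G(r)$, that is, $\mu((l,r])=K(r-l)$.

Let $U^*$ be the union of the countably many disjoint intervals $(l,r]$. Both equalities follow by summation. If $w$ is an atom, all points slightly to the left of $w$ lie in $U$, so $w\in U^*$. ∎

## 3. Proof of Theorem 1

We may assume $Y_1\neq\emptyset$. Put

$$\delta=\frac{a\gamma}{2},\qquad \varepsilon=\frac\delta8,\qquad b=\left\lceil\frac{2(c+\log(1/a))}{\gamma t}\right\rceil,\qquad M=4^{b+1}.$$

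Since $\gamma t\ge1$, we have $M\le16\,(2^{c/(\gamma t)}/a)^4$ and $1/\delta\le2s/a$. It therefore suffices to build circuits of size $\mathrm{poly}(s,M,1/\delta)$.

### 3.1 A reference distribution

A *frame* $\sigma$ consists of an index $i\in[t]$ and lists $S_1,\dots,S_t$ of elements of $Y_1$, with repetitions allowed. The list $S_i$ has length $M-1$, and the other lists have length $M$.

Fix $\sigma$ and $\rho$, and write $\mathrm{Acc}=\mathrm{Acc}_\rho$. For $x\in\{0,1\}^n$, let $P_x$ be the distribution of $Z_\rho(x_1,\dots,x_t)$, where $x_i=x$ and every other $x_l$ is an independent uniform entry of $S_l$. Define

$$Q=\frac1{M-1}\sum_{y\in S_i}P_y,\qquad \Phi(x)=\sum_{z\in\mathrm{Acc}}\min\{P_x(z),\,MQ(z)\}.$$

Note that $Q$ does not depend on $x$.

Let $I$ be a lexicographic interval. By Lemma 5, and because $M$ is a power of two, there is a circuit $C_I$ of size $\mathrm{poly}(s,M)$ such that

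$$\Pr_r[C_I(x,r)=1]=P_x(I)\qquad\text{for all }x.$$

**Lemma 8.** There is a distribution on frames such that, with $\sigma$ and $\rho$ independent,

$$\mathbb E_{\sigma,\rho}\,\Phi(x)\ge a-\delta\quad(x\in Y_1),\qquad \mathbb E_{\sigma,\rho}\,P_x(\mathrm{Acc})\le a-2\delta\quad(x\in Y_0).$$

*Proof.* The second inequality holds for every frame, by the hypothesis on the protocol.

For the first, there are finitely many frames, so the minimax theorem applies. It suffices to find, for each distribution $\mathcal D$ on $Y_1$, a random frame independent of $x\sim\mathcal D$ with $\mathbb E\,\Phi(x)\ge a-\delta$.

Draw a $t\times M$ array $(y_{lj})$ of independent samples from $\mathcal D$, and a uniform position $(i,j)$. Set $x=y_{ij}$. Let $\sigma$ consist of $i$ and the rows of the array, with this one entry deleted. Then $x\sim\mathcal D$ is independent of $\sigma$. We prove the bound for each fixed array, averaging over $(i,j)$ and $\rho$.

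Let $J$ be uniform in $[M]^t$ and put $Z=Z_\rho(y_{1J_1},\dots,y_{tJ_t})$. For fixed $\rho$, let $R_\rho$ be the distribution of $Z$. Write $P_{ij},Q_{ij}$ for the distributions $P_x,Q$ that arise from position $(i,j)$. Then $P_{ij}$ is the distribution of $Z$ given $J_i=j$, and

$$R_\rho=\tfrac1M P_{ij}+\big(1-\tfrac1M\big)Q_{ij}.$$

Fix $\rho$ and $z$ with $R_\rho(z)>0$, and put

$$\pi_i(j)=\Pr[J_i=j\mid Z=z]=\frac{P_{ij}(z)}{MR_\rho(z)}.$$

Given $Z=z$, the vector $J$ is uniform on $M^tR_\rho(z)$ points. Subadditivity of entropy gives

$$\sum_{i=1}^t\big(\log M-H(\pi_i)\big)\le\log\frac1{R_\rho(z)}, \tag{1}$$

and every summand is nonnegative.

Call $(i,j)$ *exposed* if $P_{ij}(z)>MQ_{ij}(z)$. In that case $R_\rho(z)<2P_{ij}(z)/M$, so $\pi_i(j)>1/2$. Then $H(\pi_i)\le1+\frac12\log M$, and the $i$-th summand of (1) is at least $\frac12\log M-1=b$. Hence at most $b^{-1}\log(1/R_\rho(z))$ rows contain an exposed position.

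In every other row, $\min\{P_{ij}(z),MQ_{ij}(z)\}=P_{ij}(z)$ for all $j$, and the average of these values over $j$ is $R_\rho(z)$. Therefore

$$\mathbb E_{i,j}\min\{P_{ij}(z),MQ_{ij}(z)\}\ \ge\ R_\rho(z)\left(1-\frac{\log(1/R_\rho(z))}{tb}\right). \tag{2}$$

Let $p=\Pr_{\rho,J}[Z\in\mathrm{Acc}_\rho]$. All entries of the array lie in $Y_1$, so $p\ge a$. Since $\mathbb E[1/R_\rho(Z)]\le2^c$, Jensen's inequality gives

$$\mathbb E\big[\log(1/R_\rho(Z))\ \big|\ Z\in\mathrm{Acc}_\rho\big]\le\log(2^c/p)\le c+\log(1/a).$$

Summing (2) over accepting $z$ and averaging over $\rho$, we obtain

$$\mathbb E\,\Phi(x)\ge p\left(1-\frac{c+\log(1/a)}{tb}\right)\ge a(1-\gamma/2)=a-\delta.\qquad∎$$

From now on, $\sigma$ and $\rho$ are drawn as in Lemma 8. The random tests below need not be efficiently samplable, because Lemma 6 hardwires its samples.

### 3.2 Certifying membership in $Y_1$

Draw $\sigma$ and $\rho$, then $z\sim Q$ and a uniform $\tau\in(0,M]$. If $z\in\mathrm{Acc}$, let $T$ consist of the single pair $(C_{\{z\}},\tau Q(z))$. Otherwise let $T$ be empty. For fixed $\sigma$ and $\rho$,

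$$\Pr[T(x)>1]=\frac{\Phi(x)}M\le\frac{P_x(\mathrm{Acc})}M,\qquad \Pr[T(x)\ge1+\varepsilon]\ge\frac{\Phi(x)}{(1+\varepsilon)M}\ge\frac{\Phi(x)-\varepsilon}M.$$

Average over $\sigma$ and $\rho$ using Lemma 8. Then Lemma 6 applies with $W=Y_1$, $W'=Y_0$, $p=(a-2\delta)/M$ and $\Delta=(\delta-\varepsilon)/M$. This gives the first circuit.

### 3.3 Certifying membership in $Y_0$

Put

$$K=M/\varepsilon,\qquad h_0=\varepsilon2^{-c}/K,\qquad \mathcal H=\{h_0(1+\varepsilon)^j:j=0,1,2,\dots\}\cap(0,2].$$

The set $\mathcal H$ has $O((c+\log K)/\varepsilon)$ elements.

**The test.** Draw $\sigma$ and $\rho$. Let $w(z)=Q(z)$ for $z\in\mathrm{Acc}$, and $w(z)=0$ otherwise. Assign to each $z\in\{0,1\}^c$ the segment

$$\Gamma_z=\Big[\sum_{z'<z}w(z'),\ \sum_{z'\le z}w(z')\Big]\subseteq[0,1].$$

For rejecting $z$ this segment is a single point. Both endpoints are nondecreasing in $z$, so

$$I(\theta,h)=\{z:\Gamma_z\subseteq(\theta,\theta+h]\}$$

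is a lexicographic interval, possibly empty. Draw $\theta$ uniformly from $[-1,1]$ and let

$$T=\big\{(C_{I(\theta,h)},\,Kh):h\in\mathcal H\big\}.$$

This test does not depend on $x$, and it has size $\mathrm{poly}(s,M,1/\delta)$.

For the analysis, fix $\sigma$, $\rho$ and $x$. Let $u_z$ be the uniform probability measure on $\Gamma_z$, which is a point mass when $\Gamma_z$ is a point. Define

$$\mu=\sum_zP_x(z)\,u_z,\qquad \mu_0=\sum_{z\notin\mathrm{Acc}}P_x(z)\,u_z .$$

By the definition of $I(\theta,h)$,

$$\mu_0((\theta,\theta+h])\ \le\ P_x(I(\theta,h))\ \le\ \mu((\theta,\theta+h]). \tag{3}$$

**Upper bound for $x\in Y_1$.** If $T(x)>1$, then (3) shows that $\theta\in U=U(\mu,K)$. Let $U^*$ be as in Lemma 7. In particular, $|U^*|=|U|\le1/K$. Consider the measure

$$\nu=\sum_{z\in\mathrm{Acc}}\min\{P_x(z),MQ(z)\}\,u_z .$$

It satisfies $\nu\le\mu$ and has total mass $\Phi(x)$. It also has density at most $M$, because an accepting segment has length $Q(z)$ and the segments have disjoint interiors. Thus

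$$1-K|U|=\mu(\mathbb R\setminus U^*)\ge\nu(\mathbb R\setminus U^*)\ge\Phi(x)-M/K=\Phi(x)-\varepsilon .$$

Since $\Pr_\theta[T(x)>1]\le|U|/2$, averaging and Lemma 8 give

$$\Pr[T(x)>1]\le\frac{1-a+\delta+\varepsilon}{2K}\qquad(x\in Y_1). \tag{4}$$

**Lower bound for $x\in Y_0$.** Let $K'=(1+\varepsilon)^2K$ and $U_0=U(\mu_0,K')$. The measure $\mu_0$ consists of at most $2^c$ atoms, and all of them lie in $U_0^*$. Lemma 7 therefore gives

$$|U_0|=\frac{1-P_x(\mathrm{Acc})}{K'}\ge\frac{1-P_x(\mathrm{Acc})-2\varepsilon}{K}.$$

Discard those $\theta$ for which $(\theta,\theta+h_0]$ contains an atom of $\mu_0$. They form a set of measure at most $2^ch_0=\varepsilon/K$.

Each remaining $\theta\in U_0$ satisfies $\mu_0((\theta,\theta+h])>K'h$ for some $h\in(h_0,1)$. Choose $h'\in\mathcal H$ with $h\le h'\le(1+\varepsilon)h$. By (3),

$$P_x(I(\theta,h'))>K'h\ge(1+\varepsilon)Kh',$$

so $T(x)\ge1+\varepsilon$. As $U_0\subseteq(-1,1)$, averaging and Lemma 8 give

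$$\Pr[T(x)\ge1+\varepsilon]\ge\frac{1-a+2\delta-3\varepsilon}{2K}\qquad(x\in Y_0). \tag{5}$$

The gap between (5) and (4) is $(\delta-4\varepsilon)/(2K)=\delta/(4K)$. Lemma 6 with $W=Y_0$ and $W'=Y_1$ gives the second circuit. This proves Theorem 1. ∎

## 4. Lower bounds for kernels

**Proof of Theorem 2.** Complementing both $L$ and $X$ turns an OR-composition into an AND-composition and preserves the hypothesis on $L$. So it suffices to treat AND.

Suppose the compression exists. Let $t=n^e$, where the integer constant $e$ is chosen below. Given $t$ strings from one class, Alice composes them and runs the compression, and Bob answers its queries.

For large $n$ we have $\log t\le n$. Hence there is a constant $C\ge1$, independent of $e$, such that for all large $n$:

- the protocol has cost $c\le t^{d\beta}n^C$;
- in case 1, it is correct with probability at least $1/2+t^{-d\eta}n^{-C}$.

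Choose $e$ with $e(1-d\beta-d\eta)\ge2C$. The protocol has size $\mathrm{poly}(n)$.

In case 1, take $a=1/2$ and $\gamma=t^{-d\eta}n^{-C}$. In case 2, take $a=n^{-O(1)}$ and $\gamma=1$. In both cases the acceptance conditions of Theorem 1 hold, and $\gamma t\ge t^{d\beta}n^C\ge c\ge1$.

Apply Theorem 1 with $Y_1$ and $Y_0$ the yes- and no-instances of $L$ in the class. It gives polynomial-size nondeterministic circuits for both sets, correct within the class. There are polynomially many classes, each recognized by a polynomial-size circuit. Combining these circuits shows $L\in\mathrm{NP/poly}\cap\mathrm{coNP/poly}$, a contradiction. ∎

The main theorem of [DvM] also extends to two-sided error.

**Corollary 9.** Let $d\ge3$ and $\varepsilon>0$. Unless NP ⊆ coNP/poly, $d$-SAT on $v$ variables has no polynomial-time bounded-error oracle communication protocol of cost $O(v^{d-\varepsilon})$.

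*Proof.* We may assume $\varepsilon<1$. Dell and van Melkebeek [DvM] give a polynomial-time many-one reduction from the OR of $t$ 3-SAT instances of length $n$ to $d$-SAT on $t^{1/d+o(1)}\mathrm{poly}(n)$ variables. Composing it with the protocol gives cost $t^{1-\varepsilon/d+o(1)}\mathrm{poly}(n)$. This is at most $t$ when $t$ is a sufficiently large polynomial in $n$. Negate the output and apply Theorem 1, with $Y_1$ the no-instances of 3-SAT, $Y_0$ the yes-instances, $a=2/3$ and $\gamma=1/2$. ∎

## 5. The hierarchies

**Proof of Theorem 3.** Let $L$ be a decidable language outside NP/poly. For example, at each length take the first Boolean function of maximum nondeterministic circuit complexity. For the NP-complete version, take $L=\mathrm{SAT}$.

Encode a tuple of $t$ strings of common length $n\ge1$ in $O(tn)$ bits, followed by $\lceil t^{1/\alpha}\rceil$ padding bits. Give it the parameter $n$. Let $X$ consist of the encoded tuples all of whose entries lie in $L$. Malformed strings are no-instances, with parameter equal to their length. Then $X$ is decidable, and it is NP-complete when $L=\mathrm{SAT}$.

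A kernel queries the $t\le N^\alpha$ one-entry tuples, each of length $O(n)$, and accepts if all answers are positive. On the other hand, the encoding is an AND-composition of $L$ into $X$ with exponent $1/\alpha$. Theorem 2 with $\eta=0$ gives the lower bound. ∎

**Proof of Theorem 4.** We use the core-and-shell construction of [WBT], together with the standard decision-tree arguments for parity and pointer chasing. Write $g=g(k)$.

*The functions.* For each $k\ge1$ we define a Boolean function $F_k$. In part 1, $F_k$ is the parity of $g+1$ bits.

In part 2, let $\Sigma=\{0,1\}^{k^2}$. The input bits of $F_k$ are the tables of functions $f_1,\dots,f_g:\Sigma\to\Sigma$ and $f_{g+1}:\Sigma\to\{0,1\}$. Put $v_1=0^{k^2}$ and $v_{l+1}=f_l(v_l)$. The value of $F_k$ is $v_{g+2}$.

*Claim.* Consider a deterministic strategy that makes at most $m$ bit queries, and that uses at most $g$ queries (part 1) or at most $g$ rounds (part 2). On a uniform input it computes $F_k$ with probability at most $1/2+m2^{-k^2}$.

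For parity, some bit is unread, so the probability is exactly $1/2$.

For part 2, sample $v_2,\dots,v_{g+2}$ and tables $f'_1,\dots,f'_{g+1}$ uniformly and independently. Obtain $f_l$ from $f'_l$ by overwriting entry $v_l$ with $v_{l+1}$. The resulting tables are uniform and independent.

Consider a modified run in which round $j$ is answered from $f_1,\dots,f_j,f'_{j+1},\dots,f'_{g+1}$. Its queries in round $j$ depend only on the primed tables and on $v_1,\dots,v_j$. So each such query reads from entry $v_l$ of a table $l>j$ with probability at most $2^{-k^2}$. Unless some query does so, the modified run equals the real run. The output of the modified run is independent of the bit $v_{g+2}$. This proves the claim.

*The problem.* Name the input bits of $F_k$ by strings $1^k0w$ of length $\mathrm{poly}(k)$, where $w$ is the natural address of the bit. Call this set of names $B_k$. For a set $V\subseteq\bigcup_kB_k$ constructed below, put $y_k=10^{2^k}$ and

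$$X=\{0v:v\in V\}\cup\{y_k:F_k(V\cap B_k)=1\}.$$

Set $\kappa(y_k)=k$, and $\kappa(x)=|x|$ for all other strings.

On input $y_k$, the kernel evaluates $F_k$ using queries $0v$. This takes $g+1$ non-adaptive queries in part 1, and $k^2g+1$ queries in $g+1$ rounds in part 2. The time is polynomial in $|y_k|$ because $g\le2^k$. On any other input, the kernel queries the input itself. So the upper bounds hold for every $V$.

*Diagonalization.* Enumerate the probabilistic oracle machines $\mathcal M_1,\mathcal M_2,\dots$, which submit queries in rounds, so that each machine occurs infinitely often. We choose $k_1<k_2<\cdots$ and leave $V\cap B_k$ empty for all other $k$.

At stage $e$, choose $k=k_e$ larger than $k_j^{\,j}$ for all $j<e$, and so large that

$$k^e\le2^k\qquad\text{and}\qquad m:=(2^k+1)^e<2^{k^2}/6.$$

Run $\mathcal M_e$ on $y_k$. Cut it off and reject if it is about to exceed $m$ steps, query length $k^e$, or the budget of $g(k)$ queries (part 1) or rounds (part 2).

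All permitted queries other than $0v$ with $v\in B_k$ already have fixed answers. Indeed, the strings of the blocks chosen later are too long to be queried, and $y_{k'}$ can be queried only for $k'<k$. So for fixed coins, the run is a strategy as in the claim.

By averaging, some choice of $V\cap B_k$ makes the run correct with probability less than $2/3$. Find the first such choice by exhaustive search and fix it. The construction is effective, so $X$ is decidable.

A randomized kernel obeying the budget for all large $k$ equals $\mathcal M_e$ for arbitrarily large $e$. For large such $e$ it is never cut off on $y_{k_e}$. It is then correct on this input with probability less than $2/3$, a contradiction. ∎

## 6. What remains open

Theorem 2 does not exclude Turing kernels with an unrestricted polynomial number of queries for Treewidth or $k$-Path. Compositionality alone cannot do so, since the problems of Theorem 3 are compositional and have such kernels. Also, Drucker's single-message theorem yields non-uniform statistical zero-knowledge proofs in a range of parameters. I do not know whether that stronger conclusion holds for interactive protocols.
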